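\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\BB}{\mathbb B}
\newcommand{\SSS}{\mathbb S}
\newcommand{\JJ}{\mathbb J}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\Wi}{\mathrm{Wi}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\fe}{\mathfrak e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
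\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Wall-driven Oldroyd-B flow with stress diffusion]{Dissipation bounds and existence of steady flows at all Weissenberg numbers for a wall-driven Oldroyd-B model with stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The incompressible Oldroyd-B model with stress diffusion is considered in a bounded domain in two or three space dimensions, the flow being driven by a tangential motion of the walls. When the conformation tensor is prescribed on the walls, we prove that the energy and the mean dissipation of classical solutions obey long-time bounds that are independent of the initial data and polynomial in the parameters, at all Weissenberg and Reynolds numbers. We deduce the existence of smooth steady flows without any smallness assumption. Under the Neumann condition on the conformation tensor no such bound can hold: above a critical Weissenberg number, the elastic energy of every rotationally symmetric flow between two rotating cylinders grows exponentially.
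\end{abstract}

\maketitle

\section{Introduction}

The Oldroyd-B model describes a dilute suspension of Hookean dumbbells in a Newtonian solvent. If the Brownian motion of the centres of mass of the dumbbells is retained, the equation for the conformation tensor contains a diffusion term. A Hookean spring can be extended without limit, and so a strain rate exceeding a multiple of the relaxation rate may amplify the stress exponentially in time. When the fluid is driven by a body force, the energy balance prevents such growth. When it is driven by moving walls, as in a rheometer, the power supplied is itself proportional to the unknown stress, and it is not clear that the energy, or the force needed to move the walls, remains bounded.

For a Newtonian fluid this question was answered by Hopf \cite{Hopf}, and Doering \& Constantin \cite{DC} developed his argument into the background method for bounding turbulent dissipation. Chen, Chernyshenko \& Wynn \cite{CCW} recently extended the method to plane Couette flow of an Oldroyd-B fluid without stress diffusion. Their bounds require weak elasticity: at large Reynolds number $\Rey$, the Weissenberg number $\Wi$ has to be $O(\Rey^{-1})$. Goluskin \cite{Gol} poses the problem of finding bounds that hold for all $\Rey$ at fixed $\Wi$, or even for all $\Wi$. In this paper we solve that problem for the model with stress diffusion and Dirichlet data for the stress, and we show that with Neumann data such bounds are false in general.

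Let $d\in\{2,3\}$, let $\cM$ be the quotient of $\R^d$ by a lattice of rank less than $d$ (possibly of rank zero), and let $\Om\subset\cM$ be a bounded domain with $C^\infty$ boundary and outer unit normal $n$. Cavities, journal bearings, and the periodic plane Couette and Taylor--Couette geometries are all included. We study the system
\begin{align}
\Rey\,(\pa_t u+(u\cdot\nabla)u)-\nu\Delta u+\nabla p&=G\Div\TT,\qquad \Div u=0,\label{mom}\\
\pa_t\TT+(u\cdot\nabla)\TT-\nabla u\,\TT-\TT\,\nabla^{\rm T}u&=\e\Delta\TT-\frac1\lambda(\TT-\II),\label{con}\\
u&=g\quad\text{on }\pa\Om.\label{bcu}
\end{align}
Here $(\nabla u)_{ij}=\pa_ju_i$, the conformation tensor $\TT$ is symmetric and nonnegative definite, and the wall velocity $g=g(x)$ is smooth, with $g\cdot n=0$. The parameters satisfy $\Rey\ge0$ and $\nu,G,\lambda,\e>0$. In the customary scaling $\nu=\beta$, $\lambda=\Wi$ and $G=(1-\beta)/\Wi$, where $\beta$ is the solvent viscosity fraction. We impose one of the conditions
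\begin{align}
\TT&=\TT_w\quad\text{on }\pa\Om,\label{dir}\\
\pa_n\TT&=0\quad\ \ \text{on }\pa\Om,\label{neu}
\end{align}
where $\TT_w=\TT_w(x)$ is smooth, symmetric and nonnegative definite. The first models anchoring of the polymer at the wall and the second the absence of flux; see \cite{AFO} for a discussion of both.

Under \eqref{dir} we obtain uniform bounds on the energy and the dissipation (Theorem \ref{thm-bound}) and the existence of steady flows (Theorem \ref{thm-steady}), for all values of the parameters. Under \eqref{neu} we exhibit exponential growth in an annulus (Theorem \ref{thm-neu}). Our constants degenerate as $\e\to0$, and the problem for $\e=0$, which is the setting of \cite{CCW,Gol}, remains open. So does the case of plane Couette flow with \eqref{neu}.

The obstacle to the background method is the term $\int_\Om\TT:\nabla w$, where $w$ is a solenoidal extension of $g$. Relaxation controls this term only if $\lambda\|\nabla w\|_\infty$ is small, while the control of inertia requires $w$ to be confined to a thin layer. We let $w$ depend on the solution, and make the layer thinner wherever the local viscous dissipation is large. In such a layer the fluid cannot shield highly stretched polymers from the wall, where their energy is lost. The resulting loss dominates the work of the stress against $w$, with a gain that is a power of the thickness of the layer.

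Section \ref{sec-apriori} contains the basic \textit{a priori} bounds, Section \ref{sec-main} the main results, and Section \ref{sec-prelim} some standard tools. The background flow is constructed in Section \ref{sec-bg} and the stress near the wall is estimated in Section \ref{sec-wall}; the proof of Theorem \ref{thm-bound} is completed in Section \ref{sec-complete}. Steady flows are treated in Section \ref{sec-steady} and the Neumann condition in Section \ref{sec-neu}. The routine proof of global solvability for $d=2$ is given in Appendix \ref{app}.

Much of the large-data theory of \eqref{mom}, \eqref{con} concerns walls at rest, or domains without walls. In two dimensions, Barrett \& Boyaval \cite{BB} constructed global weak solutions, Constantin \& Kliegl \cite{CK} proved global regularity in the plane, and Barrett, Lu \& S\"uli \cite{BLS} treated a compressible version. Creeping flow in the presence of boundaries is studied in \cite{WZZ}, and Pra\v{z}\'ak \cite{Pra} obtained a global attractor for a periodic Oldroyd-B/Giesekus model. For moving walls and $\e=0$, Doering, Eckhardt \& Schumacher \cite{DES} showed that energy stability theory fails at large $\Wi$, and Binns \& Wynn \cite{BW} proved global stability of Couette flow at small $\Wi$ and $\Rey$. Steady solutions for small data were found by Renardy \cite{Ren} for $\e=0$ and by Chupin \& Martin \cite{CM} for $\e>0$. El-Kareh \& Leal \cite{EL} proved existence at all Deborah numbers for a diffusive, finitely extensible model, modified so that the stress stays bounded. A decomposition of the wall adapted to the local dissipation was used by Vasseur \& Yang \cite{VY} to estimate Newtonian wall friction. The growth mechanism in Theorem \ref{thm-neu} is that of the Ponomarenko dynamo \cite{Pon}: shear converts radial into azimuthal components, and diffusion in a curved geometry converts them back. Beneitez, Mrini \& Kerswell \cite{BMK} observed numerically, with a different wall condition, that very weak tensorial diffusion can alter circular Couette flow substantially.

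\section{A priori bounds}\label{sec-apriori}

In this section $(u,\TT)$ is a smooth solution of \eqref{mom}--\eqref{bcu} with $\TT\ge0$. The only assumption on the stress at the wall is that
\begin{equation}\label{wall}
\tr\TT\le M\quad\text{on }\pa\Om
\end{equation}
for a constant $M\ge3$. We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$ and $|\cdot|$ for the Frobenius norm, so that $|\TT|\le\tr\TT$. The energy and the power are
\[
\cE(t):=\frac{\Rey}2\|u\|_2^2+\frac G2\int_\Om\tr\TT,\qquad
P(t):=\int_{\pa\Om}g\cdot(\nu\,\pa_nu+G\,\TT n).
\]
The mechanical power supplied by the walls differs from $P$ by the constant $\nu\int_{\pa\Om}n\cdot(g\cdot\nabla)g$.

\subsection{Normalization and the energy inequality}
Let $\Lambda$ be the largest of the numbers $M$, $\Rey$, $\nu^{\pm1}$, $G^{\pm1}$, $\lambda^{\pm1}$, $\e^{\pm1}$ and $\|g\|_{C^2}$. In this section and in Sections \ref{sec-bg}--\ref{sec-complete}, $C$ denotes constants bounded by $C_\Om\Lambda^N$, where $C_\Om$ depends only on $\Om$ and $N$ is absolute, and $a\lesssim b$ means $a\le Cb$.

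In these sections we also assume that
\[
d=3,\qquad\e=G=1.
\]
No generality is lost. A planar solution gives the solution $((u,0),\mathrm{diag}(\TT,1))$ in $\Om\times\R/\mathbb Z$. Replacing $t$ by $\e t$ and $u$ by $u/\e$ changes $(\Rey,\nu,G,\lambda,\e,g)$ into $(\Rey\,\e^2/G,\nu\e/G,1,\lambda\e,1,g/\e)$, which affects $\Lambda$ only by a power.

Let $\delta(x):=\mathrm{dist}(x,\pa\Om)$, and let $\pi(x)$ be the nearest boundary point. Define $\Psi:=\delta\,(g\circ\pi)\times\nabla\delta$ near $\pa\Om$, and extend it to $\overline\Om$ with a fixed cut-off function. Then $|\Psi|\lesssim\delta$ and $\|\Psi\|_{C^2}\lesssim1$. Since $g\cdot n=0$, the field $w_0:=\curl\Psi$ equals $g$ on $\pa\Om$. We set $v:=u-w_0$.

Testing \eqref{mom} with any smooth solenoidal $w$ such that $w=g$ on $\pa\Om$ gives
\begin{equation}\label{power}
P=\int_\Om\big(\Rey\,(\pa_tu+(u\cdot\nabla)u)\cdot w+\nu\nabla u:\nabla w+\TT:\nabla w\big).
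\end{equation}

Let $m:=\tr\TT$. Fix a smooth convex function $b$ with $b=0$ on $(-\infty,M]$ and $b'=1$ on $[2M,\infty)$, and define
\[
H:=b(m),\qquad \mu:=b''(m)|\nabla m|^2\ge0 .
\]
Then $H\le m\le H+2M$. By \eqref{wall}, both $H$ and $\nabla H$ vanish on $\pa\Om$. Taking the trace of \eqref{con} and multiplying by $b'(m)$, we find
\begin{equation}\label{Heq}
\pa_tH+u\cdot\nabla H-\Delta H+\mu=R,\qquad R:=b'(m)\Big(2\,\TT:\nabla u-\frac{m-3}\lambda\Big),
\end{equation}
where
\begin{equation}\label{Rb}
|R|\le\Big(2|\nabla u|+\frac1\lambda\Big)(H+2M).
\end{equation}
The integral of $\mu$ accounts for the elastic energy lost by diffusion to the wall.

By convexity $b'(m)(m-3)\ge H$, and clearly $(1-b'(m))|\TT|\le2M$. We take $w=u$ in \eqref{power} and add one half of the integral of \eqref{Heq}. With
\[
E:=\frac{\Rey}2\|u\|_2^2+\frac12\int_\Om H,\qquad D:=\frac12\Big(\nu\|\nabla u\|_2^2+\int_\Om\mu+\frac1\lambda\int_\Om H\Big),
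\]
this gives
\begin{equation}\label{en0}
\ddt E+D+\frac\nu2\|\nabla u\|_2^2\le P+2M\|\nabla u\|_1 .
\end{equation}
Hence, by the inequalities of Young and Poincar\'e,
\begin{equation}\label{en}
\ddt E+D\le P+C,\qquad E\lesssim1+D.
\end{equation}
Note also that $E\le\cE\le E+C$.

\subsection{A further bound on the stress}
Let $I=[t_0,t_1]$ be a compact time interval of length at most $1$, and let
\begin{equation}\label{X}
X:=1+\sup_IE+\int_ID\dd t .
\end{equation}
The next estimate is obtained by testing with a negative power of the solution, as in the theory of parabolic equations with measure data \cite{BG}.

\begin{lemma}\label{lem-conc}
We have $\int_I\|H\|_2^{2/3}\dd t\lesssim X^{5/3}$ and $\|H\|_{L^2(I;L^{6/5}(\Om))}\lesssim X^{3/2}$.
\end{lemma}

\begin{proof}
Let $f:=(1+H)^{1/3}$, so that $\|f\|_3\lesssim X^{1/3}$ on $I$. Dividing \eqref{Heq} by $f$ and integrating over $\Om$ yields
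\[
3\|\nabla f\|_2^2=\frac32\ddt\|f\|_2^2+\int_\Om\frac{\mu-R}{f}.
\]
By \eqref{Rb} and the inequalities of H\"older and Sobolev,
\[
\int_\Om\frac{|R|}f\lesssim(1+\|\nabla u\|_2)\|f\|_3\|f\|_6\lesssim X^{1/3}(1+\|\nabla u\|_2)\big(\|\nabla f\|_2+X^{1/3}\big).
\]
Integration over $I$ and Young's inequality give $\int_I\|\nabla f\|_2^2\dd t\lesssim X^{5/3}$. Since $\|H\|_2^{2/3}\le\|f\|_6^2$, the first bound follows. The second then follows from $\|H\|_{6/5}^2\le\|H\|_1^{4/3}\|H\|_2^{2/3}$.
\end{proof}

\section{Classical solutions and main results}\label{sec-main}

In this section $d\in\{2,3\}$ and the parameters are arbitrary.

\begin{definition}
A \emph{solution} on a time interval $J$ is a pair $(u,\TT)$, smooth on $J\times\overline\Om$, with $\TT$ symmetric and nonnegative definite, which satisfies \eqref{mom}--\eqref{bcu} for some smooth $p$. It is \emph{steady} if it does not depend on $t$.
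\end{definition}

\begin{theorem}\label{thm-bound}
Let $(u,\TT)$ be a solution on $J$ satisfying \eqref{wall}; for example, let \eqref{dir} hold. There is a constant $C\le C_\Om\Lambda^N$, with $N$ absolute, such that for all $t_0\le t$ in $J$,
\begin{align}
\cE(t)&\le C+C\,\cE(t_0)\,{\rm e}^{-(t-t_0)/C},\label{main1}\\
\int_{t_0}^t\big(\|\nabla u\|_2^2+\|\tr\TT\|_1\big)\dd t'+\Big|\int_{t_0}^tP\dd t'\Big|&\le C\big(1+\cE(t_0)+t-t_0\big).\label{main2}
\end{align}
In particular, for a global solution the long-time averages of the viscous dissipation, of the polymeric dissipation $\frac G{2\lambda}\int_\Om\tr(\TT-\II)$ and of the power are bounded by a constant of the same form, independently of the initial data.
\end{theorem}

For $d=3$, where global regularity is unknown, this is an \textit{a priori} bound, valid as long as the solution exists. For $d=2$ solutions are always global.

\begin{proposition}\label{prop-2d}
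Let $d=2$ and impose \eqref{dir} or \eqref{neu}. Let $\TT_0\in H^1(\Om)$ be symmetric and nonnegative definite, with trace $\TT_w$ in the case of \eqref{dir}. If $\Rey>0$, let $u_0\in H^1(\Om)$ be solenoidal with trace $g$. Then there is a unique solution on $(0,\infty)$ that attains these data in $H^1(\Om)$. In the case of \eqref{dir}, $\limsup_{t\to\infty}(\|u\|_{H^1}+\|\TT\|_{H^1})$ is bounded independently of the initial data.
\end{proposition}

The second main result is unconditional in both dimensions.

\begin{theorem}\label{thm-steady}
Let $d\in\{2,3\}$. For all $\Rey\ge0$, all $\nu,G,\lambda,\e>0$, and all $g$ and $\TT_w$ as above, the problem \eqref{mom}--\eqref{dir} has a steady solution.
\end{theorem}

Finally, we turn to the Neumann condition. A planar solution is \emph{rotationally symmetric} if $u(t,\mathbb Ox)=\mathbb Ou(t,x)$ and $\TT(t,\mathbb Ox)=\mathbb O\TT(t,x)\mathbb O^{\rm T}$ for all $\mathbb O\in SO(2)$. By Proposition \ref{prop-2d}, in the setting below symmetric initial data produce global symmetric solutions.

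\begin{theorem}\label{thm-neu}
Let $\Om=\{x\in\R^2:r_1<|x|<r_2\}$ with $r_1>0$, let $g=\omega_i\,(-x_2,x_1)$ on $|x|=r_i$, and let $\omega:=\omega_2-\omega_1$. There is a constant $c_*>0$, depending only on $r_1$ and $r_2$, with the following property. If $\e\le c_*|\omega|$ and
\[
\sigma_*:=c_*\,\e^{3/5}|\omega|^{2/5}-\frac1\lambda>0,
\]
then every rotationally symmetric solution on $(0,\infty)$ with the boundary condition \eqref{neu} satisfies
\[
\liminf_{t\to\infty}\frac1t\log\int_\Om\tr\TT(t)\ge\sigma_*,\qquad
\liminf_{t\to\infty}\frac1t\log\int_1^tP\dd t'\ge\sigma_* .
\]
In particular, there is no rotationally symmetric steady solution.
\end{theorem}

\begin{remark}\rm
For any fixed fluid, however small $\e>0$ may be, the hypotheses of Theorem \ref{thm-neu} hold once $|\omega|$ is large enough. They do not involve $\Rey$, $\nu$ or $G$. The same solutions are three-dimensional Taylor--Couette flows that are independent of the axial variable. Thus \eqref{wall} cannot be dropped from Theorem \ref{thm-bound} in either dimension.
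\end{remark}

\section{Preliminaries}\label{sec-prelim}

\subsection{Classical inequalities}
We shall use Hardy's inequality $\|v/\delta\|_2\le C_\Om\|\nabla v\|_2$ for $v\in H^1_0(\Om)$. For $d=3$ and $0<s\le1$, the heat semigroup ${\rm e}^{s\Delta}$ of $\cM$ maps $L^2$ into $L^6$ with norm at most $C_\Om s^{-1/2}$. If $1<q<\infty$ and $u$ solves the Stokes problem with right-hand side $\Div\mathbb F$ and boundary value $g$, then $\|u\|_{W^{1,q}}$ is bounded in terms of $\|\mathbb F\|_q$ and $g$, and $\|u\|_{W^{2,q}}$ in terms of $\|\Div\mathbb F\|_q$ and $g$; see \cite[Ch.~IV]{Galdi}.

\subsection{Preservation of nonnegativity}
\begin{lemma}\label{lem-pos}
Let $u\in L^\infty(0,t_*;H^1(\Om))$ be solenoidal with $u\cdot n=0$. Let $k\ge0$, and let the symmetric matrix function $\SSS\in C([0,t_*];L^2(\Om))$ be, for $t>0$, a strong solution of
\[
\pa_t\SSS+(u\cdot\nabla)\SSS-\nabla u\,\SSS-\SSS\,\nabla^{\rm T}u-\e\Delta\SSS+k\SSS=\mathbb Q\ge0,
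\]
with either $\SSS\ge0$ or $\pa_n\SSS=0$ on $\pa\Om$. If $\SSS(0)\ge0$, then $\SSS\ge0$. For the time-independent equation the same conclusion holds if $k>2\|\nabla u\|_\infty$.
\end{lemma}

\begin{proof}
Let $\SSS^-$ be the orthogonal projection of $\SSS$ onto the cone of nonpositive definite matrices. This map is the gradient of $\frac12|\SSS^-|^2$. As it is a projection onto a convex set, $\pa_j\SSS:\pa_j\SSS^-\ge|\pa_j\SSS^-|^2$. Moreover $\SSS\,\SSS^-=(\SSS^-)^2$ and $\mathbb Q:\SSS^-\le0$. Testing with $\SSS^-$ therefore gives
\[
\frac12\ddt\|\SSS^-\|_2^2+\e\|\nabla\SSS^-\|_2^2+k\|\SSS^-\|_2^2\le2\int_\Om|\nabla u|\,|\SSS^-|^2 .
\]
This proves the last assertion. In general the right-hand side is at most $2\|\nabla u\|_2\|\SSS^-\|_4^2\le\e\|\nabla\SSS^-\|_2^2+C\|\SSS^-\|_2^2$, and Gronwall's inequality applies.
\end{proof}

\subsection{A fixed point theorem}
The following form of the Leray--Schauder principle follows from the fixed point index on retracts \cite[Theorem 11.1]{Amann}.

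\begin{lemma}\label{lem-LS}
Let $\mathcal K$ be a closed convex subset of a Banach space. Let $\Phi:[0,1]\times\mathcal K\to\mathcal K$ be continuous and map bounded sets into relatively compact sets. If $\Phi(0,\cdot)$ is constant and the fixed points of $\Phi(s,\cdot)$ are bounded uniformly in $s$, then $\Phi(1,\cdot)$ has a fixed point.
\end{lemma}

\section{Definition of the background flow}\label{sec-bg}

We return to the setting of Section \ref{sec-apriori} and fix $I=[t_0,t_1]$, with $X$ as in \eqref{X}. Functions on $\cM$ are identified with periodic functions on $\R^3$. We extend $v$ by zero outside $I\times\Om$, and do the same with
\[
F:=|\nabla v|^2+\delta^{-2}|v|^2 .
\]
The function $F$ is bounded, and by Hardy's inequality $\int_I\int_\Om F\lesssim X$.

Choose $r_0\in(0,1]$, with $1/r_0\lesssim1$, such that $\delta$ is smooth on $\{\delta\le7r_0\}$, with $r_0|\Delta\delta|\le\frac12$ there, and
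\begin{equation}\label{r0}
\frac1{4r_0^2}\ge\frac1\lambda+2\|\nabla w_0\|_\infty+\|w_0\|_\infty^2 .
\end{equation}
Let $h$ be the largest power of $2$ not exceeding $r_0X^{-4/5}$. The letter $r$ will range over $h,h/2,h/4,\dots$.

\subsection{The local dissipation}
With $\langle z\rangle:=(1+|z|^2)^{1/2}$, define
\[
K_r(t,x):=\exp\Big(-\frac{\langle t/r^2\rangle+\langle x/r\rangle}{10}\Big),\qquad Q_r:=r^{-5/2}\,K_r*F,
\]
the convolution being taken over $\R\times\R^3$. Since $|\pa_t^i\nabla^jK_r|\le C_{ij}r^{-2i-j}K_r$, and the integral of $K_r$ is a constant multiple of $r^5$, we have
\begin{equation}\label{Qr}
|\pa_t^i\nabla^jQ_r|\le C_{ij}r^{-2i-j}Q_r,\qquad \int_I\int_\Om Q_r\lesssim r^{5/2}X,\qquad Q_r\lesssim r^{5/2}\sup F .
\end{equation}
Let $\eta>0$ be an absolute constant, which will be fixed in Section \ref{sec-wall}. Inside the shell $\{(t,x)\in I\times\Om:r/2\le\delta\le2r\}$ we distinguish the sets
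\[
\cG_r:=\{Q_r\le2\eta\},\qquad\cB_r:=\{Q_r\ge\eta\}.
\]
By \eqref{Qr} and Chebyshev's inequality,
\begin{equation}\label{Br}
|\cB_r|\lesssim r^{5/2}X .
\end{equation}

\subsection{The cut-off}
Let $\theta$ be smooth and nonincreasing, with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. The functions $\phi_r:=\theta(\delta/r)-\theta(2\delta/r)$ are supported in $\{r/2\le\delta\le2r\}$, and their sum is $\theta(\delta/h)$. We define
\begin{equation}\label{w}
w:=\sum_r\curl\big(\phi_r\,\theta(Q_r/\eta)\,\Psi\big).
\end{equation}

\begin{lemma}\label{lem-w}
The field $w$ is smooth on $I\times\overline\Om$, solenoidal, equal to $g$ on $\pa\Om$, and supported in $\{\delta\le2h\}$. Moreover,
\begin{gather}
|w|\lesssim1,\qquad|\nabla w|\lesssim\sum_rr^{-1}\mathbf 1_{\cG_r},\label{w1}\\
\|\nabla w\|_{L^2(I\times\Om)}\lesssim h^{-1/2}+h^{1/4}X^{1/2},\qquad\|\delta\,\pa_tw\|_{L^2(I\times\Om)}\lesssim h^{1/4}X^{1/2}.\label{w2}
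\end{gather}
\end{lemma}

\begin{proof}
By the last bound in \eqref{Qr}, $\theta(Q_r/\eta)\equiv1$ for all small $r$. Hence $w=w_0$ near $\pa\Om$, and the qualitative statements follow.

Since $Q_r\le2\eta$ on the support of $\theta'(Q_r/\eta)$, the first bound in \eqref{Qr} gives $|\pa_t^i\nabla^j\theta(Q_r/\eta)|\lesssim r^{-2i-j}$ for $i\le1$, $j\le2$. On the support of $\phi_r$ we have $|\Psi|\lesssim r$, and each point lies in at most three shells. This proves \eqref{w1}.

Next we write
\[
w=\curl\big(\theta(\delta/h)\Psi\big)-\sum_rw_r,\qquad w_r:=\curl\big(\phi_r\,(1-\theta(Q_r/\eta))\,\Psi\big).
\]
The first term does not depend on $t$, and its gradient is bounded by $C/h$ and supported in a set of volume at most $Ch$. The field $w_r$ is supported in $\cB_r$, where $|\nabla w_r|+\delta|\pa_tw_r|\lesssim r^{-1}$. By \eqref{Br}, $\sum_rr^{-2}|\cB_r|\lesssim h^{1/2}X$, and \eqref{w2} follows.
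\end{proof}

\section{The stress near the wall}\label{sec-wall}

The following proposition is the main step in the proof.

\begin{proposition}\label{prop-wall}
If the absolute constant $\eta$ is small enough, then for every $r$,
\[
\iint_{\cG_r}H\lesssim r^2X+r^{5/2}X^2 .
\]
\end{proposition}

To prove it, we introduce on $I\times\cM$ the backward heat potential
\[
\Pi(t):=\int_0^{t_1-t}{\rm e}^{-s/(4r^2)}\,{\rm e}^{s\Delta}f(t+s)\dd s,\qquad f:=\big(|\nabla v|+|v|^2\big)\mathbf 1_{\{\delta<3r\}} .
\]
It measures how much stretching and advection a diffusing polymer meets on its way to the wall. As $f$ is bounded, $\Pi$, $\pa_t\Pi$ and $\nabla^2\Pi$ belong to $L^q(I\times\Om)$ for all $q<\infty$. Moreover $\Pi\ge0$ and
\begin{equation}\label{Pieq}
\pa_t\Pi+\Delta\Pi=\frac{\Pi}{4r^2}-f .
\end{equation}
Let $c_0:=\frac12({\rm e}^{-2}-{\rm e}^{-3})$.

\subsection{The set where the potential is small}

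\begin{lemma}\label{lem-sink}
We have $\displaystyle\iint_{\{\delta\le2r,\ \Pi\le c_0\}}H\lesssim r^2X$.
\end{lemma}

\begin{proof}
On $\{\delta\le4r\}$ let $z_0:={\rm e}^{-\delta/r}-{\rm e}^{-3}$, $z:=z_0-\Pi$ and $\varphi:=(z_+)^2$. Since $\varphi=0$ where $\delta\ge3r$, we may extend $\varphi$ by zero to $I\times\Om$. We have $0\le\varphi\le1$, and $\varphi\ge c_0^2$ on the set in the statement.

By the choice of $r_0$,
\[
\Delta z_0={\rm e}^{-\delta/r}\big(r^{-2}-r^{-1}\Delta\delta\big)\ge\frac{z_0}{2r^2}.
\]
Together with \eqref{Pieq}, this gives $(\pa_t+\Delta)z\ge z/(4r^2)+f$ on $\{z>0\}$. On that set $z\le1$, and therefore
\begin{align*}
(\pa_t+u\cdot\nabla+\Delta)\varphi&=2z(\pa_t+\Delta)z+2|\nabla z|^2+2z\,u\cdot\nabla z\\
&\ge\varphi\Big(\frac1{2r^2}+2f-\frac{|u|^2}2\Big)
\ge\varphi\Big(\frac1{4r^2}+2|\nabla u|+\frac1\lambda\Big).
\end{align*}
In the last step we used $u=v+w_0$ and \eqref{r0}. The resulting inequality holds a.e.\ in $I\times\Om$.

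We now test \eqref{Heq} with $\varphi$. There are no boundary terms, because $H$ and $\nabla H$ vanish on $\pa\Om$. By \eqref{Rb},
\begin{align*}
\ddt\int_\Om H\varphi&=\int_\Om H(\pa_t+u\cdot\nabla+\Delta)\varphi+\int_\Om(R-\mu)\varphi\\
&\ge\frac1{4r^2}\int_\Om H\varphi-\int_\Om\mu-2M\int_\Om\Big(2|\nabla u|+\frac1\lambda\Big).
\end{align*}
Integration over $I$ yields $\int_I\int_\Om H\varphi\lesssim r^2X$.
\end{proof}

\subsection{The set where the potential is large}
Let $\ell:=r^{5/2}$. We write $\Pi=\Pi_1+\Pi_2$, where $\Pi_1$ and $\Pi_2$ are the contributions of $s<\ell^2$ and $s\ge\ell^2$, respectively.

\begin{lemma}\label{lem-far}
If the absolute constant $\eta$ is small enough, then $\Pi_2\le c_0/2$ on $\cG_r$.
\end{lemma}

\begin{proof}
In this proof the constants $C$ are absolute. Fix $(t,x)\in\cG_r$, and define
\[
\xi(y):=\exp\Big(-\frac{\langle(x-y)/r\rangle}{20}\Big),\qquad a(s):=\int_{\R^3}\xi(y)^2F(t+s,y)\dd y .
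\]
The condition $Q_r(t,x)\le2\eta$ implies that
\begin{equation}\label{a}
\int_0^\infty{\rm e}^{-s/(5r^2)}a(s)\dd s\le C\eta\ell .
\end{equation}
Let $\Gamma_s$ be the heat kernel of $\R^3$. Since $\frac{|y|}{10r}\le\frac{|y|^2}{8s}+\frac s{50r^2}$, we have
\[
\Gamma_s(x-y)\le C{\rm e}^{s/(50r^2)}\,\Gamma_{2s}(x-y)\,\xi(y)^2 .
\]
Let $V:=\xi\,\theta(\delta/(3r))\,v(t+s)$. On its support $1/r\le6/\delta$, so $|\nabla V|\le C\xi F^{1/2}$. By Sobolev's inequality, $\|V\|_{L^6(\R^3)}^2\le Ca(s)$. Hence, with norms taken over $\R^3$,
\begin{align*}
\big({\rm e}^{s\Delta}f(t+s)\big)(x)&\le C{\rm e}^{s/(50r^2)}\big(\|\Gamma_{2s}\|_{L^2}\|\xi\nabla v\|_{L^2}+\|\Gamma_{2s}\|_{L^{3/2}}\|V\|_{L^6}^2\big)\\
&\le C{\rm e}^{s/(50r^2)}\big(s^{-3/4}a(s)^{1/2}+s^{-1/2}a(s)\big).
\end{align*}
Now $\frac14-\frac1{50}>\frac15$ and $\int_{\ell^2}^\infty s^{-3/2}\dd s=2/\ell$. The Cauchy--Schwarz inequality and \eqref{a} therefore give $\Pi_2(t,x)\le C(\eta^{1/2}+\eta)$.
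\end{proof}

\begin{lemma}\label{lem-near}
The set $\mathcal Z:=\{\Pi_1>c_0/2\}$ satisfies $\|\mathbf 1_{\mathcal Z}\|_{L^2(I;L^6(\Om))}\lesssim\ell X^{1/2}$.
\end{lemma}

\begin{proof}
We have $\Pi_1\le\Pi'+\Pi''$, where
\[
\Pi'(t):=\int_0^{\ell^2}{\rm e}^{s\Delta}|\nabla v|(t+s)\dd s,\qquad\Pi''(t):=\int_0^{\ell^2}{\rm e}^{s\Delta}|v|^2(t+s)\dd s .
\]
Hence $\mathbf 1_{\mathcal Z}\lesssim\Pi'+(\Pi'')^{1/2}$. By Minkowski's inequality and the mapping properties of ${\rm e}^{s\Delta}$,
\begin{gather*}
\|\Pi'\|_{L^2L^6}\lesssim\int_0^{\ell^2}s^{-1/2}\dd s\;\|\nabla v\|_{L^2L^2}\lesssim\ell X^{1/2},\\
\|(\Pi'')^{1/2}\|_{L^2L^6}^2=\|\Pi''\|_{L^1L^3}\le\ell^2\|v\|_{L^2L^6}^2\lesssim\ell^2X .\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-wall}]
By Lemma \ref{lem-far}, $\cG_r\subset\{\delta\le2r,\ \Pi\le c_0\}\cup\mathcal Z$. Lemma \ref{lem-sink} bounds the integral of $H$ over the first set. By H\"older's inequality and Lemmas \ref{lem-conc} and \ref{lem-near}, the integral over the second is at most
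\[
\|H\|_{L^2L^{6/5}}\|\mathbf 1_{\mathcal Z}\|_{L^2L^6}\lesssim\ell X^2 .\qedhere
\]
\end{proof}

\section{Completion of the proof of Theorem \ref{thm-bound}}\label{sec-complete}

\subsection{A sublinear bound on the work of the walls}

\begin{proposition}\label{prop-power}
For every compact interval $I\subset J$ of length at most $1$, we have $\big|\int_IP\dd t\big|\lesssim X^{9/10}$.
\end{proposition}

\begin{proof}
We insert the field \eqref{w} into \eqref{power}, integrate over $I$, and estimate the four terms using Lemma \ref{lem-w}.

For the first term, $\pa_tu=\pa_tv$, and integration by parts in time gives
\[
\Big|\Rey\iint\pa_tu\cdot w\Big|\lesssim\Rey\,\sup_I\|v\|_2+\|v/\delta\|_{L^2(I\times\Om)}\|\delta\,\pa_tw\|_{L^2(I\times\Om)}\lesssim X^{1/2}+h^{1/4}X .
\]
For the second term, $|u|\lesssim1+\delta F^{1/2}$ and $|\nabla u|\lesssim1+F^{1/2}$, so that
\[
\Big|\Rey\iint(u\cdot\nabla)u\cdot w\Big|\lesssim\iint_{\{\delta\le2h\}}|u|\,|\nabla u|\lesssim X^{1/2}+hX .
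\]
For the third term, \eqref{w2} gives
\[
\Big|\nu\iint\nabla u:\nabla w\Big|\lesssim h^{-1/2}X^{1/2}+h^{1/4}X .
\]
For the last term we use $|\TT|\le H+2M$, \eqref{w1}, \eqref{w2} and Proposition \ref{prop-wall}:
\[
\Big|\iint\TT:\nabla w\Big|\lesssim\|\nabla w\|_{L^2(I\times\Om)}+\sum_r\frac1r\iint_{\cG_r}H\lesssim h^{-1/2}+h^{1/4}X^{1/2}+hX+h^{3/2}X^2 .
\]
The sum of these bounds is at most $C(h^{-1/2}X^{1/2}+h^{1/4}X+h^{3/2}X^2)$. Since $h\le X^{-4/5}\lesssim h$, this is at most $CX^{9/10}$.
\end{proof}

\subsection{Iteration in time}
Let $I=[t_0,t_1]$ be as above. We integrate \eqref{en} and apply Proposition \ref{prop-power} on subintervals of $I$, obtaining
\begin{equation}\label{sub}
E(t'')+\int_{t'}^{t''}D\dd t\le E(t')+CX^{9/10},\qquad t_0\le t'\le t''\le t_1 .
\end{equation}
With $t'=t_0$ this gives $X\le1+2E(t_0)+CX^{9/10}$. As $X$ is finite, Young's inequality implies that
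\begin{equation}\label{XE}
X\lesssim1+E(t_0).
\end{equation}

Now let $t_1=t_0+1$. We take $t''=t_1$ in \eqref{sub}, integrate with respect to $t'$, and use $E\lesssim1+D$. This gives $E(t_1)\le C_1\int_ID\dd t+CX^{9/10}$, with $1\le C_1\lesssim1$. Combining this with \eqref{sub} for $[t',t'']=I$, with \eqref{XE} and with Young's inequality, we find
\[
\Big(1+\frac1{C_1}\Big)E(t_0+1)\le E(t_0)+C\,(1+E(t_0))^{9/10}\le\Big(1+\frac1{2C_1}\Big)E(t_0)+C .
\]
Thus $E(t_0+1)\le(1-\kappa)E(t_0)+C$, where $\kappa:=1/(2C_1+2)$. Iterating, and using \eqref{XE} on the final interval, we obtain \eqref{main1}. Summing \eqref{XE} and the bound of Proposition \ref{prop-power} over consecutive intervals then gives \eqref{main2}. This proves Theorem \ref{thm-bound}. \qed

\section{Existence of steady flows}\label{sec-steady}

In this section we prove Theorem \ref{thm-steady}. The parameters are no longer normalized, and constants may depend on all of the data. We let $M:=3+\max_{\pa\Om}\tr\TT_w$.

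\subsection{The homotopy}
Let $\mathcal K$ be the closed convex set of pairs $(u,\TT)\in C^1(\overline\Om)\times C(\overline\Om)$ such that $\Div u=0$, $u\cdot n=0$ on $\pa\Om$, and $\TT$ is symmetric and nonnegative definite. Given $(u,\TT)\in\mathcal K$ and $\sigma,\tau\in[0,1]$, let $U:=\tau u$ and $k:=2\|\nabla U\|_\infty$. We define $\Phi_{\sigma,\tau}(u,\TT):=(u',\TT')$ by solving, in turn,
\begin{gather*}
(U\cdot\nabla)\TT'-\nabla U\,\TT'-\TT'\,\nabla^{\rm T}U-\e\Delta\TT'+\Big(k+\frac1\lambda\Big)\TT'=k\TT+\frac1\lambda\II,\qquad\TT'|_{\pa\Om}=\TT_w,\\
\Rey\,(U\cdot\nabla)u'-\nu\Delta u'+\nabla p=G\Div\TT',\qquad\Div u'=0,\qquad u'|_{\pa\Om}=\sigma g .
\end{gather*}
Both problems are linear and coercive. Their solutions depend continuously on $(\sigma,\tau,u,\TT)$, and for bounded sets of data they are bounded in $W^{2,q}(\Om)$ for each $q<\infty$. By Lemma \ref{lem-pos}, $\TT'\ge0$. Thus $\Phi$ is continuous and compact, with values in $\mathcal K$, and $\Phi_{0,0}$ is constant.

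We let $(\sigma,\tau)$ move along the two segments joining $(0,0)$ to $(0,1)$ and $(0,1)$ to $(1,1)$. Fixed points are smooth, by elliptic regularity. At a fixed point, $(U,\TT)$ is a steady solution of \eqref{mom}--\eqref{dir} with $G$ and $g$ replaced by $\tau G$ and $\sigma\tau g$. By Lemma \ref{lem-LS}, it suffices to bound the fixed points with $\tau>0$ uniformly.

\subsection{Uniform bounds}
We first show that
\begin{equation}\label{st1}
\|\nabla U\|_2+\|\TT\|_1\le C .
\end{equation}
On the second segment $\tau=1$, and \eqref{st1} follows by dividing \eqref{main2} by $t-t_0$ and letting $t\to\infty$. On the first segment the walls are at rest, and the calculation leading to \eqref{en0} gives
\[
\nu\|\nabla U\|_2^2+\frac{\tau G}{2\lambda}\int_\Om H\le2M\tau G\,\|\nabla U\|_1 .
\]
This bounds $\|\nabla U\|_2$ and, after division by $\tau$, also $\int_\Om H$.

Next, as in \eqref{Heq}, we have $U\cdot\nabla H-\e\Delta H\le2|\nabla U|(H+2M)$, and $H=0$ on $\pa\Om$. Testing with $H^{q-1}$, $q\ge2$, and using \eqref{st1} and Sobolev's inequality, we obtain
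\[
\|H\|_{3q}^q\le C\|\nabla H^{q/2}\|_2^2\le C_q\int_\Om|\nabla U|(1+H^q)\le C_q\big(1+\|H\|_{2q}^q\big).
\]
Interpolating $L^{2q}$ between $L^1$ and $L^{3q}$, we conclude that $\TT$ is bounded in $L^q(\Om)$ for every $q<\infty$.

The energy estimate for the linear problem for $u'=u$ now bounds $u$ in $H^1(\Om)$. The right-hand side of the corresponding Stokes problem is $\Div(G\TT-\Rey\,u\otimes U)$, and $u\otimes U$ is bounded in $L^3(\Om)$. Hence $u$ is bounded in $W^{1,3}(\Om)$, so in every $L^q(\Om)$, and so in every $W^{1,q}(\Om)$. The equation for $\TT$ then bounds $\TT$ in $W^{2,q}(\Om)$, and the Stokes estimate bounds $u$ in $W^{2,q}(\Om)$. Taking $q>3$ completes the proof of Theorem \ref{thm-steady}. \qed

\section{Unbounded solutions under the Neumann condition}\label{sec-neu}

In this section we prove Theorem \ref{thm-neu}. By rescaling time we may assume that $\e=1$. The letter $r$ now denotes $|x|$, and the constants in $\lesssim$ depend only on $r_1$ and $r_2$. The lower bound on $\TT$ will not use the momentum equation, so it holds for every velocity profile.

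\subsection{Reduction to one space dimension}
A rotationally symmetric solution has $u=u_\vartheta(t,r)e_\vartheta$, and its shear rate $\gamma:=r\pa_r(u_\vartheta/r)$ satisfies
\begin{equation}\label{twist}
\int_{r_1}^{r_2}\gamma\,\frac{\mathrm dr}r=\omega .
\end{equation}
Let $K(t):=\|\nabla u(t)\|_\infty$. We apply Lemma \ref{lem-pos} to $\TT-\kappa(t)\II$, where $\kappa'=\lambda^{-1}-(\lambda^{-1}+2K)\kappa$ and $\kappa(\frac12)=0$. This shows that $\TT(1)$ is uniformly positive definite. Let $\BB$ solve
\begin{equation}\label{Beq}
\pa_t\BB+(u\cdot\nabla)\BB-\nabla u\,\BB-\BB\,\nabla^{\rm T}u=\Delta\BB,\qquad\pa_n\BB=0,\qquad\BB(1)=\TT(1).
\end{equation}
Then $\BB$ is smooth for $t>1$ and rotationally symmetric. It is positive definite, by comparison with $\kappa\II$ where now $\kappa'=-2K\kappa$. By Lemma \ref{lem-pos} once more,
\begin{equation}\label{TB}
\TT(t)\ge{\rm e}^{-(t-1)/\lambda}\,\BB(t).
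\end{equation}

In the frame $(e_r,e_\vartheta)$ we write
\[
\BB=\begin{pmatrix}A&sA\\ sA&Z+s^2A\end{pmatrix},\qquad A>0,\quad Z>0,\quad k:=\frac ZA .
\]
The functions $A$, $Z$ and $s$ depend only on $(t,r)$ and satisfy homogeneous Neumann conditions. Let $\JJ$ be the rotation by $\pi/2$, let $\mathbb N:=e_\vartheta\otimes e_r$, and let $\Delta=\pa_r^2+r^{-1}\pa_r$ act entrywise from now on. In this frame \eqref{Beq} reads
\[
(\pa_t-\Delta)\BB=\gamma\,(\mathbb N\BB+\BB\mathbb N^{\rm T})+\frac2{r^2}(\JJ\BB\JJ^{\rm T}-\BB).
\]
The first row of this equation gives
\begin{align}
(\pa_t-\Delta)A&=\frac{2A}{r^2}(k+s^2-1),\label{Aeq}\\
(\pa_t-\Delta)s&=\gamma+2s_r\,\pa_r\log A-\frac{2s}{r^2}(1+s^2+k).\label{seq}
\end{align}
For $\zeta:=(-s,1)$ we have $\BB\zeta=(0,Z)$, whence $\zeta\cdot(\pa_t\BB-\Delta\BB)\zeta=(\pa_t-\Delta)Z-2As_r^2$ and $\zeta\cdot\mathbb N\BB\zeta=0$. Therefore
\[
(\pa_t-\Delta)Z=2As_r^2+\frac2{r^2}\big(A(1+s^2)^2+s^2Z-Z\big).
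\]
Adding \eqref{Aeq}, we arrive at
\begin{equation}\label{AZ}
(\pa_t-\Delta)(A+Z)=Aq,\qquad q:=2s_r^2+\frac2{r^2}(3s^2+s^4+s^2k).
\end{equation}
The shear rate appears only in \eqref{seq}.

\subsection{A logarithmic identity}
We use the identity for $\log\det$ that underlies the free energy estimates of \cite{HL,BB}; for the form of its diffusive term see \cite[Section 3.2]{BLS}. Let $\rho:=\frac12\log\det\BB$. Contracting \eqref{Beq} with $\BB^{-1}$ and using Jacobi's formula and $\Div u=0$, we obtain
\begin{equation}\label{rho}
(\pa_t-\Delta)\rho=\frac\fe2,\qquad\fe:=\sum_{j=1}^2\tr\big((\BB^{-1}\pa_{x_j}\BB)^2\big),
\end{equation}
where the derivatives act on the Cartesian components. The angular derivative of $\BB$ is $\JJ\BB-\BB\JJ$. Diagonalizing $\BB$, we therefore find
\[
\fe=|\mathbb Y|^2+\frac2{r^2}(\chi^2-4),\qquad\mathbb Y:=\BB^{-1/2}(\pa_r\BB)\BB^{-1/2},\qquad\chi:=\frac{\tr\BB}{{\rm e}^{\rho}}=\frac{1+s^2+k}{\sqrt k}\ge2 .
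\]
Since $-|\mathbb Y|\BB\le\pa_r\BB\le|\mathbb Y|\BB$, it follows that
\begin{equation}\label{pw}
|\rho_r|+|\pa_r\log A|+|\pa_r\log\chi|\lesssim\fe^{1/2},\qquad k+s^2\lesssim\chi^2\lesssim1+\fe .
\end{equation}

\begin{lemma}\label{lem-twist}
Let $\sigma\ge1$, $\tau:=\sigma^{-2}$ and $t'>1$. If $\int_{t'}^{t'+3\tau}\int_\Om\fe\le\sigma\tau$, then $|\omega|\lesssim\sigma^{5/2}$.
\end{lemma}

\begin{proof}
Choose $t_1\in[t',t'+\tau]$ and $t_2\in[t'+2\tau,t'+3\tau]$ such that $\int_\Om\fe(t_i)\le\sigma$. By \eqref{pw}, at these two times
\begin{equation}\label{good}
\|\rho_r\|_2+\|s\|_2\lesssim\sigma^{1/2},\qquad\|\chi\|_\infty\lesssim\|\chi\|_1+\|\chi_r\|_1\lesssim\sigma .
\end{equation}

\emph{Step 1: a weight.} For a function $f$ of $r$, extend $f$ evenly across $r_1$ and $r_2$, and let $\tilde f$ be the convolution of the extension with an even mollifier of width $1/\sigma$. By \eqref{good}, at $t_1$ and $t_2$,
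\[
|\tilde\rho-\rho|\lesssim1,\qquad|\tilde\rho_r|\lesssim\sigma,\qquad|\tilde\rho_{rr}|\lesssim\sigma^2 .
\]
Because of the Neumann condition, mollification commutes with $\pa_r^2$ when applied to $\rho$. Hence \eqref{rho} and \eqref{pw} give $|\pa_t\tilde\rho|\lesssim\sigma^{3/2}\|\fe\|_1^{1/2}+\sigma\|\fe\|_1$, and so $|\tilde\rho(t_2)-\tilde\rho(t_1)|\lesssim\sigma^2\tau=1$.

The weight $W:=\exp\tilde\rho(t_1)$ is thus comparable with both ${\rm e}^{\rho(t_1)}$ and ${\rm e}^{\rho(t_2)}$. It satisfies the Neumann condition, and $|\Delta W^{\pm1}|\lesssim\sigma^2W^{\pm1}$. Since $AZ={\rm e}^{2\rho}$ and $A+Z\le\tr\BB=\chi{\rm e}^\rho$, we deduce from \eqref{good} that
\[
A(t_1)\gtrsim W/\sigma,\qquad(A+Z)(t_2)\lesssim\sigma W .
\]

\emph{Step 2: a bound on $q$.} By \eqref{Aeq}, $(\pa_t-\Delta)A\ge-2A/r_1^2$. Comparison with a multiple of ${\rm e}^{-C\sigma^2(t-t_1)}W/\sigma$ shows that $A\gtrsim W/\sigma$ on $[t_1,t_2]$. By \eqref{AZ},
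\[
\ddt\int_\Om\frac{A+Z}W\ge\int_\Om\frac{Aq}W-C\sigma^2\int_\Om\frac{A+Z}W .
\]
As $\sigma^2(t_2-t_1)\le3$, this implies that $\int_{t_1}^{t_2}\int_\Om Aq/W\lesssim\sigma$. Therefore $\int_{t_1}^{t_2}\int_\Om q\lesssim\sigma^2$.

\emph{Step 3: the twist.} Let $\Theta(t):=\int_{r_1}^{r_2}s\,r^{-1}\dd r$. By \eqref{seq}, \eqref{twist} and an integration by parts,
\[
\Theta'=\omega+\int_{r_1}^{r_2}\Big(\frac{2s_r}{r^2}+\frac{2s_r\,\pa_r\log A}r-\frac{2s(1+s^2+k)}{r^3}\Big)\dd r .
\]
By \eqref{pw} and the definition of $q$, the integrand is bounded in modulus by $Cq^{1/2}(1+\fe)^{1/2}$. By \eqref{good}, $|\Theta(t_i)|\lesssim\sigma^{1/2}$. Integrating over $[t_1,t_2]$ and using Step 2, we conclude that
\[
|\omega|\,\tau\lesssim\sigma^{1/2}+\sigma(\sigma\tau)^{1/2}=2\sigma^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-neu}}
Let $\sigma:=c|\omega|^{2/5}$, where $c=c(r_1,r_2)$ is so small that the conclusion of Lemma \ref{lem-twist} is false. If $c_*$ is small enough, the hypothesis $1\le c_*|\omega|$ ensures that $\sigma\ge1$. The integral of $\fe$ over $\Om$ and any time interval of length $3\tau$ therefore exceeds $\sigma\tau$. By \eqref{rho},
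\[
\liminf_{t\to\infty}\frac1t\int_\Om\rho(t)\ge\frac\sigma6 .
\]
Since $\tr\BB\ge2{\rm e}^\rho$, Jensen's inequality and \eqref{TB} give the first assertion of the theorem, provided that $c_*\le c/(6|\Om|)$.

Under \eqref{neu}, testing \eqref{mom} with $u$ and integrating the trace of \eqref{con} gives
\begin{equation}\label{enN}
\ddt\cE+\nu\|\nabla u\|_2^2+\frac G{2\lambda}\int_\Om(\tr\TT-2)=P .
\end{equation}
Hence $\int_1^tP\dd t'\ge\cE(t)-\cE(1)-G|\Om|t/\lambda$, which proves the second assertion. \qed

\appendix

\section{Proof of Proposition \ref{prop-2d}}\label{app}

Here constants may depend on the parameters and the boundary data. Let $w_0$ be a smooth solenoidal extension of $g$. Let $\TT^*$ be a smooth symmetric extension of $\TT_w$ in the case of \eqref{dir}, and zero in the case of \eqref{neu}. We write $u=w_0+v$ and $\TT=\TT^*+\SSS$.

If $\Rey>0$, the pair $(v,\SSS)$ solves a semilinear parabolic system whose principal part consists of the Stokes operator and the Laplacian. Its quadratic nonlinearity maps $H^1$ into $L^q$ for every $q<2$. If $\Rey=0$, then $u$ is an affine function of $\TT$, with $\|u\|_{H^{j+1}}\le C(1+\|\TT\|_{H^j})$ for $j=0,1$, and the same statement applies to $\SSS$ alone. By standard semigroup theory and parabolic regularity \cite{Henry,Temam}, there is a unique maximal solution that is continuous with values in $H^1$ and smooth for $t>0$. It can be continued as long as its $H^1$ norm is bounded. By Lemma \ref{lem-pos}, $\TT\ge0$.

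On bounded time intervals, $\cE$ and $\int\|\nabla u\|_2^2\dd t$ are bounded. Under \eqref{dir} this follows from Theorem \ref{thm-bound}. Under \eqref{neu} it follows from \eqref{enN} and Gronwall's inequality, because testing \eqref{mom} with $w_0$ gives
\[
P=\Rey\,\ddt\int_\Om u\cdot w_0+\int_\Om(\nu\nabla u+G\TT-\Rey\,u\otimes u):\nabla w_0 .
\]

We now argue as in \cite{CK} and \cite[Section 3.3]{BLS}. Testing the equation for $\SSS$ with $\SSS$ and using Ladyzhenskaya's inequality gives
\begin{equation}\label{A1}
\ddt\|\SSS\|_2^2+\e\|\nabla\SSS\|_2^2\le C(1+\|\nabla u\|_2^2)(1+\|\SSS\|_2^2).
\end{equation}
Thus $\TT$ is bounded in $L^\infty L^2\cap L^2H^1$. If $\Rey>0$, testing \eqref{mom} with the Stokes operator applied to $v$ gives, for some $c>0$,
\begin{equation}\label{A2}
\ddt\|\nabla v\|_2^2+c\|v\|_{H^2}^2\le C(1+\|u\|_2^2)(1+\|\nabla u\|_2^2)(1+\|\nabla v\|_2^2)+C\|\nabla\TT\|_2^2 .
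\end{equation}
Hence $u$ is bounded in $L^\infty H^1\cap L^2H^2$; for $\Rey=0$ this follows from the Stokes estimate. Finally, testing the equation for $\SSS$ with $-\Delta\SSS$ gives
\begin{equation}\label{A3}
\ddt\|\nabla\SSS\|_2^2\le C(1+\|u\|_{H^2}^2)(1+\|\SSS\|_{H^1}^2).
\end{equation}
The $H^1$ norm therefore stays bounded on bounded time intervals, and the solution is global.

Suppose now that \eqref{dir} holds. By \eqref{main1} and \eqref{main2}, for large $t$ the quantities $\cE(t)$ and $\int_t^{t+1}\|\nabla u\|_2^2\dd t'$ are bounded independently of the initial data. By \eqref{XE} and Lemma \ref{lem-conc}, every sufficiently late interval of unit length contains a time at which $\|\TT\|_2\le C$. We integrate \eqref{A1} from such times, and then apply the uniform Gronwall lemma to \eqref{A2} and \eqref{A3}. This yields the last assertion of the proposition. \qed

\end{document}
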